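\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\title{A LOWER BOUND FOR SPHERICAL DESIGNS\\ IN THREE DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spherical $t$-design is a finite set of points over which every polynomial of degree at most $t$ has the same average as over the whole sphere. Let $N(t)$ be the least size of a $t$-design on ${\bf S}^2$. Delsarte, Goethals and Seidel proved in 1977 that $N(t)\ge t^2/4$, and in 1997 Yudin raised the asymptotic constant to $0.2724\ldots$ Both bounds come from Delsarte's linear programming method.

We show that this method is not asymptotically sharp. We prove that $N(t)>0.28\,(t+1)^2$ for all $t\ge1000$, whereas linear programming cannot give a constant above $\sqrt3/(2\pi)=0.2756\ldots$ The proof adapts to designs the extension of Delsarte's method by which Musin found the kissing number in four dimensions.
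\end{abstract}

\section{Introduction}

Let $\sigma$ be the uniform probability measure on the unit sphere ${\bf S}^2\subset{\bf R}^3$. A set $X\subset{\bf S}^2$ of $N$ points is a {\it spherical $t$-design} if
$$\sum_{x\in X}p(x)=N\int p\,d\sigma$$
for every polynomial $p$ of degree at most $t$. The regular tetrahedron, octahedron and icosahedron are examples with $t=2,3,5$. How small can a $t$-design be? We write $N(t)$ for the minimum.

The problem goes back to Delsarte, Goethals and Seidel \cite{DGS}, who showed in 1977 that
$$N(2n)\ge(n+1)^2,\qquad N(2n+1)\ge(n+1)(n+2).$$
On ${\bf S}^2$ equality occurs only for $t=1,2,3,5$ (see \cite{DGS,BD}).

Seymour and Zaslavsky \cite{SZ} proved in 1984 that $t$-designs exist for all $t$. In 1996 Hardin and Sloane \cite{HS} conjectured from numerical data that $t^2/2+o(t^2)$ points suffice. The order of growth $t^2$ was established by Bondarenko, Radchenko and Viazovska \cite{BRV} in 2013. Recently Guo, Li and Wang \cite{GLW} proved $N(t)\le(t+1)^2$, and Xu and Xu \cite{XX} obtained the asymptotic constant $4/(\pi\sqrt3)=0.7351\ldots$

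The lower bound has moved much less. In 1997 Yudin \cite{Yud} found a better auxiliary function for Delsarte's method. On ${\bf S}^2$ it gives
$$N(t)\ge\bigl(4/j^2+o(1)\bigr)\,t^2,\qquad 4/j^2=0.2724\ldots,$$
where $j=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$. (For recent work on the linear programming bound for designs see \cite{Sal}.) Additional arguments have excluded designs of odd strength and small odd size \cite{BDN,BBS}, and designs of even strength very close to the bound of 1977 \cite{GN,SS}. As far as we know, none of them improves the coefficient of $t^2$. Thus it has remained open whether Delsarte's method, with the best possible auxiliary function, gives the true asymptotics of $N(t)$.

We answer this question in the negative. The main idea is taken from Musin's solution of the kissing problem in ${\bf R}^4$ \cite{Mus}. Musin lets the auxiliary polynomial have the wrong sign in a spherical cap, and then shows by geometry that too few points fit in the cap to spoil the estimate. His cap surrounds the antipode of a point of the code. Ours surrounds a point of the design itself. The design identity holds at every point separately, so we need only one point with few neighbors, and Euler's formula provides it.

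The paper has the following plan. Section 2 deduces the main theorem from two statements, Lemma A and Lemma B. Section 3 recalls Delsarte's method for designs and proves Lemma A. Section 4 extends the method. Section 5 contains the numerical estimates and the proof of Lemma B. Section 6 shows that the main theorem is out of reach of the unextended method.

\section{The Main Theorem}

Let $n\ge1$ and $\nu:=n+1$. Let $P_k$ be the Legendre polynomials, $P_k(1)=1$, and put
$$K_n(z):=\frac1{\nu^2}\sum_{k=0}^n(2k+1)P_k(z).$$
Then $K_n(1)=1$, and $K_n$ has $n$ simple zeros in $(-1,1)$. Denote the largest of them by $z_1$, and define
$$v:=\frac{1-z}{1-z_1},\qquad G_n(z):=\frac{K_n(z)}{1-v},$$
$$f_n(z):=\Bigl(1-\frac{11}5\,v\Bigr)\Bigl(1-\frac{12}{25}\,v\Bigr)\,G_n(z)^2.$$
This is a polynomial of degree $2n$ with $f_n(1)=1$. For a finite set $X\subset{\bf S}^2$ and $y\in X$ let
$$S(y):=\sum_{x\in X}f_n(x\cdot y).$$

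\medskip

\noindent{\bf Lemma A.} {\em Let $X$ be a $2n$-design with $N$ points. Then for every $y\in X$}
$$S(y)\le0.376\,N/\nu^2.$$

Lemma A is proved in Section 3.

\medskip

\noindent{\bf Lemma B.} {\em Let $\nu\ge500$, and let $X$ be a $2n$-design with $N\le1.12\,\nu^2$ points. Then for at least one $y\in X$}
$$S(y)\ge0.425.$$

Lemma B is proved in Section 5.

\medskip

\noindent{\bf Main Theorem.} {\em For every $t\ge1000$,}
$$N(t)>1.12\,\bigl(\lfloor t/2\rfloor+1\bigr)^2\ge0.28\,(t+1)^2.$$

\begin{proof}
Let $n=\lfloor t/2\rfloor$. A $t$-design is also a $2n$-design. If it had at most $1.12\,\nu^2$ points, then the two lemmas would give a point $y$ with
$$0.425\le S(y)\le0.376\cdot1.12=0.42112,$$
which is impossible.
\end{proof}

\section{Delsarte's method for designs}

For a function $f$ on $[-1,1]$ we write $\langle f\rangle:=\frac12\int_{-1}^1f(z)\,dz$. If $X$ is a $t$-design with $N$ points and $f$ is a polynomial of degree at most $t$, then
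$$\sum_{x\in X}f(x\cdot y)=N\langle f\rangle\quad\mbox{for every }y\in{\bf S}^2.\eqno(3.1)$$

\noindent{\bf 3-A. The Legendre and Jacobi polynomials.}
We use two standard consequences of the addition theorem for spherical harmonics. First, every finite signed measure $\tau$ on ${\bf S}^2$ satisfies
$$\iint P_k(x\cdot y)\,d\tau(x)\,d\tau(y)\ge0.\eqno(3.2)$$
Second, every polynomial $p$ of degree at most $n$ satisfies
$$\int K_n(x\cdot y)\,p(x)\,d\sigma(x)=p(y)/\nu^2,\qquad y\in{\bf S}^2.\eqno(3.3)$$
In particular, $\langle K_nq\rangle=q(1)/\nu^2$ for every polynomial $q(z)$ of degree at most $n$.

The polynomial $\nu K_n$ is the Jacobi polynomial $P_n^{(1,0)}$ (see \cite[\S4.5]{Sze}). Its differential equation \cite[\S4.2]{Sze} is
$$(1-z^2)K_n''-(1+3z)K_n'+n(n+2)K_n=0.\eqno(3.4)$$
The formula for the weights of the Gauss--Jacobi quadrature \cite[\S15.3]{Sze} gives
$$\int_{-1}^1(1-z)\left(\frac{\nu K_n(z)}{z-z_1}\right)^2dz=\frac4{1-z_1^2}.\eqno(3.5)$$

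\medskip

\noindent{\bf 3-B. Delsarte's bound.}
Call a function $f=\sum_{k\ge0}c_kP_k$ with $\sum|c_k|<\infty$ {\it admissible for $t$} if
$$f\ge0\ \mbox{ on }[-1,1],\qquad c_0>0,\qquad c_k\le0\ \mbox{ for }k>t.$$
For such $f$ and a $t$-design $X$ with $N$ points, $(3.1)$ and $(3.2)$ give
$$Nf(1)\le\sum_{x,y\in X}f(x\cdot y)\le c_0N^2.$$
Therefore
$$N(t)\ge L(t):=\sup\{f(1)/c_0:\ f\mbox{ is admissible for }t\}.\eqno(3.6)$$
This is the linear programming bound. The estimates of \cite{DGS} and \cite{Yud} correspond to particular admissible functions. Our polynomial $f_n$ is not admissible, since it is negative for $5/11<v<25/12$, except at zeros of $G_n$.

\medskip

\noindent{\bf 3-C. Proof of Lemma A.}
\begin{proof}
Let $a=11/5$ and $b=12/25$. Then $(1-a)(1-b)=-0.624$, and
$$(1-av)(1-bv)=(1-v)(1-abv)+(1-a)(1-b)\,v.$$
Hence
$$f_n=K_n\cdot(1-abv)\,G_n-0.624\,v\,G_n^2.$$
The polynomial $(1-abv)G_n$ has degree $n$ and equals $1$ at $z=1$. So the first term has mean value $1/\nu^2$. Since $G_n=(1-z_1)K_n/(z-z_1)$, formula $(3.5)$ yields
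$$\langle vG_n^2\rangle=\frac{1-z_1}{2\nu^2}\cdot\frac4{1-z_1^2}=\frac2{(1+z_1)\,\nu^2}\ge\frac1{\nu^2}.$$
Thus $\langle f_n\rangle\le0.376/\nu^2$, and it remains to apply $(3.1)$.
\end{proof}

\section{An extension of Delsarte's method for designs}

By $\dist(x,y)$ we denote the angular distance on ${\bf S}^2$.

\medskip

\noindent{\bf 4-A. Forbidden distances.}
The following inequality is not new. It is a consequence of the fact that the matrix $\bigl(K_n(x\cdot y)\bigr)_{x,y\in X}$ is a multiple of a projection; for bounds on inner products obtained in this way see \cite{GN}. We include a direct proof.

\begin{lemma}
Let $X$ be a $2n$-design with $N$ points. Then any two distinct points $x,y\in X$ satisfy
$$|K_n(x\cdot y)|\le N/\nu^2-1.$$
\end{lemma}
\begin{proof}
Write $K_n(x\cdot y)=s\beta$ with $s=\pm1$ and $\beta\ge0$. Consider
$$p(\xi):=K_n(x\cdot\xi)+sK_n(y\cdot\xi).$$
Then $p(x)^2=p(y)^2=(1+\beta)^2$, and $(3.3)$ gives $\int p^2d\sigma=2(1+\beta)/\nu^2$. Since $\deg p^2\le2n$, we get
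$$2(1+\beta)^2\le\sum_{\xi\in X}p(\xi)^2=2(1+\beta)\,N/\nu^2.$$
Dividing by $2(1+\beta)$ proves the lemma.
\end{proof}

Lemma 1 keeps the points of a small design apart. It also forbids an interval of larger distances, around the first negative minimum of $K_n$. This gap will separate the nearest neighbors of a point from all the other points.

\medskip

\noindent{\bf 4-B. The graph of short distances.}
Graphs of this kind, combined with Euler's formula, are a classical tool in the thirteen spheres problem \cite{SvdW,Lee}.

\begin{lemma}
Let $0<\psi\le\pi/4$. Let $X\subset{\bf S}^2$ be a nonempty finite set whose points are at distance at least $\psi$ from each other. Then there is $y\in X$ such that at most five points $x\in X\setminus\{y\}$ satisfy $\dist(x,y)<\sqrt2\,\psi$.
\end{lemma}
\begin{proof}
Join two points of $X$ by the minor arc whenever their distance is less than $\sqrt2\,\psi$. We claim that this graph is embedded in the sphere.

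No vertex lies in the interior of an edge, because such an edge would have length at least $2\psi$. It follows that two edges with a common end have no other common point.

Suppose that two edges with four distinct ends meet at a point $q$. Let their lengths be $\ell$ and $\ell'$. Lift them to the tangent plane at $q$ by the inverse of the exponential map. We obtain segments $w_1w_2$ and $w_1'w_2'$ of lengths $\ell$ and $\ell'$, both passing through the origin. Write the origin as a convex combination in two ways:
$$0=\lambda_1w_1+\lambda_2w_2=\lambda_1'w_1'+\lambda_2'w_2'.$$
Then
$$\sum_{i,k}\lambda_i\lambda_k'\,|w_i-w_k'|^2=\lambda_1\lambda_2\,\ell^2+\lambda_1'\lambda_2'\,\ell'^2\le\frac{\ell^2+\ell'^2}4<\psi^2.$$
So $|w_i-w_k'|<\psi$ for some $i,k$. The exponential map of the sphere does not increase distances. Hence two points of $X$ are closer than $\psi$, a contradiction.

Thus the graph is simple and planar. By Euler's formula it has a vertex of degree at most five.
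\end{proof}

\noindent{\bf 4-C. The extended bound.}
The next theorem is the counterpart for designs of \cite[Theorem 1]{Mus}.

\begin{theorem}
Let $X$ and $\psi$ be as in Lemma 2, and let $M\ge0$. Let $f$ be a function on $[-1,1]$ such that

\smallskip
\noindent $(i)$ $f(z)\ge-M$ for all $z$;

\noindent $(ii)$ $f(x\cdot y)\ge0$ whenever $x,y\in X$ and $\dist(x,y)\ge\sqrt2\,\psi$.
\smallskip

\noindent Then for some $y\in X$
$$\sum_{x\in X}f(x\cdot y)\ge f(1)-5M.$$
If moreover $X$ is a $t$-design with $N$ points and $f$ is a polynomial of degree at most $t$, then $N\langle f\rangle\ge f(1)-5M$.
\end{theorem}
\begin{proof}
Take $y$ from Lemma 2. The term $x=y$ equals $f(1)$. At most five of the other terms are negative, and each of them is at least $-M$. The last assertion follows from $(3.1)$.
\end{proof}

\section{On calculations of $\psi$ and $M$}

In this section it is convenient to replace $z\in[-1,1]$ by
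$$r:=\nu\sqrt{2-2z},\qquad u:=r^2/4.$$
If $z=x\cdot y$, then $r$ is $\nu$ times the Euclidean distance between $x$ and $y$. Let $r_1$ correspond to $z_1$, so that $v=r^2/r_1^2$.

\medskip

\noindent{\bf 5-A. Comparison with a Bessel function.}
Let
$$B(r):=\frac{2J_1(r)}r=\sum_{k\ge0}\frac{(-u)^k}{k!\,(k+1)!},$$
$$C_i(r):=\sum_{k\ge1}k^i\,(1^2+2^2+\ldots+k^2)\,\frac{u^k}{k!\,(k+1)!},\qquad i=0,1.$$
The next lemma is the Mehler--Heine formula with an explicit error term.

\begin{lemma}
For all $n\ge1$ and $z\in[-1,1]$,
$$|K_n(z)-B(r)|\le\frac{C_0(r)}{\nu^2},\qquad|(1-z)K_n'(z)-J_2(r)|\le\frac{C_1(r)}{\nu^2}.$$
\end{lemma}
\begin{proof}
The hypergeometric form of the Jacobi polynomials \cite[\S4.21]{Sze} is
$$K_n(z)={}_2F_1\Bigl(-n,\,n+2;\,2;\,\frac{1-z}2\Bigr)=\sum_{k\ge0}\pi_k\,\frac{(-u)^k}{k!\,(k+1)!},$$
where $\pi_k=\prod_{i=1}^k(1-i^2/\nu^2)$. Note that $\pi_k=0$ for $k\ge\nu$. For every $k$ we have
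$$0\le1-\pi_k\le(1^2+\ldots+k^2)/\nu^2.$$
This proves the first inequality. For the second, apply the operator $(1-z)\frac d{dz}=-u\frac d{du}$ to both series term by term. It sends $B$ to $-\frac r2B'(r)=J_2(r)$.
\end{proof}

Summation of these rapidly converging series gives the values below. The digits shown are truncated.
$$
\begin{array}{c|ccccc}
r&3.345&3.828&3.835&4.73&5.54\\ \hline
B(r)&0.12083&0.00078&-0.00069&-0.12060&-0.12237
\end{array}
$$
In the same way $C_0(5.54)<132$ and $C_1(3.835)<39$. The function $J_2$ decreases on $[3.828,\,3.835]$ from $0.4035\ldots$ to $0.4020\ldots$

{\em For the rest of this section let $\nu\ge500$.} Since $C_0$ and $C_1$ are increasing, Lemma 3 yields
$$|K_n(z)-B(r)|<0.00053\quad\mbox{for }\ r\le5.54,\eqno(5.1)$$
$$0.401<(1-z)K_n'(z)<0.404\quad\mbox{for }\ 3.828\le r\le3.835.\eqno(5.2)$$

\medskip

\noindent{\bf 5-B. The gap and the first zero.}
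\begin{lemma}
$(i)$ $|K_n(z)|>0.12$ if $r\le3.345$ or $4.73\le r\le5.54$.

\noindent $(ii)$ $3.828<r_1<3.835$, and $K_n$ has no other zero with $r\le5.54$.
\end{lemma}
\begin{proof}
We have $B'(r)=-2J_2(r)/r$. The first two positive zeros of $J_2$ are $5.135\ldots$ and $8.417\ldots$ So on $[0,\,5.54]$ the function $B$ decreases up to $r=5.135\ldots$ and increases afterwards.

By the table, $B>0.1208$ on $[0,\,3.345]$ and $B<-0.1206$ on $[4.73,\,5.54]$. Together with $(5.1)$ this gives $(i)$.

Similarly, $B>0.0007$ on $[0,\,3.828]$ and $B<-0.0006$ on $[3.835,\,5.54]$. By $(5.1)$, $K_n$ is positive on the first interval and negative on the second. Between them it is strictly monotone by $(5.2)$. This gives $(ii)$.
\end{proof}

\noindent{\bf 5-C. The negative part of $f_n$.}
\begin{lemma}
We have $f_n(z)\ge0$ for $r\ge5.54$, and $f_n(z)\ge-0.115$ for all $z\in[-1,1]$.
\end{lemma}
\begin{proof}
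The polynomial $f_n$ is nonnegative unless $v$ lies in $I:=[5/11,\,25/12]$. For $v\in I$,
$$r=r_1\sqrt v<3.835\,\sqrt{25/12}<5.54.$$
This proves the first assertion.

Regard $G_n$ as a polynomial in $v$. All its zeros are real, and by Lemma 4$(ii)$ none of them lies in $I$. Therefore $\log G_n^2$ is a concave function of $v$ on $I$. We bound it by its tangent at $v=1$, that is, at $z=z_1$.

By $(5.2)$,
$$0<G_n(z_1)=(1-z_1)K_n'(z_1)<0.404.$$
By $(3.4)$, the slope of the tangent is
$$-(1-z_1)\,\frac{K_n''(z_1)}{K_n'(z_1)}=-\frac{1+3z_1}{1+z_1}=-2+\delta,\qquad\delta:=\frac{1-z_1}{1+z_1}.$$
Here $0<\delta<r_1^2/(2\nu^2)<0.00003$. Consequently, on $I$,
$$G_n^2\le0.404^2\,e^{(2-\delta)(1-v)}<0.164\,e^{2-2v},$$
and so
$$-f_n\le0.164\,h(v),\qquad h(v):=\Bigl(\frac{11}5\,v-1\Bigr)\Bigl(1-\frac{12}{25}\,v\Bigr)\,e^{2-2v}.$$
The function $h$ vanishes at both ends of $I$. Its critical points are the roots of
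$$2.112\,v^2-7.472\,v+4.68=0.$$
The only root in $I$ is $v=0.8133\ldots$, where $h=0.6989\ldots$ Thus
$$-f_n<0.164\cdot0.7<0.115.$$
\end{proof}

\noindent{\bf 5-D. Proof of Lemma B.}
\begin{proof}
Let $x,y$ be distinct points of $X$. Since $N\le1.12\,\nu^2$, Lemma 1 gives $|K_n(x\cdot y)|\le0.12$. By Lemma 4$(i)$, the number $r=\nu|x-y|$ satisfies
$$3.345<r<4.73\qquad\mbox{or}\qquad r>5.54.\eqno(5.3)$$
Put $\psi:=3.345/\nu$. An arc is longer than its chord, so $\dist(x,y)>\psi$.

Suppose that $\dist(x,y)\ge\sqrt2\,\psi$. Note that $\sqrt2\,\psi>4.7305/\nu$. Using $\sin\alpha\ge\alpha-\alpha^3/6$ and $\nu\ge500$, we get
$$r\ge2\nu\sin\frac{4.7305}{2\nu}>4.7305\,(1-10^{-5})>4.73.$$
Then $r>5.54$ by $(5.3)$, and $f_n(x\cdot y)\ge0$ by Lemma 5.

So Theorem 1 applies to $f_n$ with $M=0.115$. It gives a point $y\in X$ with
$$S(y)\ge1-5\cdot0.115=0.425.$$
\end{proof}

\section{The limit of Delsarte's bound}

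We now show that no admissible function gives the constant $0.28$. The obstruction is the hexagonal lattice. A link with circle packing is to be expected. Yudin's constant equals $1/(4\Delta)$, where $\Delta=j^2/16$ is Levenshtein's bound \cite{Lev} for the density of circle packings, and the constant below equals $1/(4\Delta)$ for the true density $\Delta=\pi/\sqrt{12}$. The proof is a localized form of the Poisson summation argument of Cohn and Elkies \cite{CE}, and the statement may be known to specialists.

\begin{theorem}
The linear programming bound $(3.6)$ satisfies
$$\limsup_{t\to\infty}\frac{L(t)}{t^2}\le\frac{\sqrt3}{2\pi}=0.2756\ldots$$
\end{theorem}
\begin{proof}
({\bf 1}) Fix $\eta>0$. Let $\Lambda\subset{\bf R}^2$ be a hexagonal lattice whose reciprocal lattice
$$\Lambda^*=\{\gamma:\ \gamma\cdot\lambda\in2\pi{\bf Z}\ \mbox{ for all }\lambda\in\Lambda\}$$
has minimal distance $1+\eta$. The number of points of $\Lambda$ per unit area is
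$$\rho=\frac{\sqrt3\,(1+\eta)^2}{8\pi^2}.$$

Let $D$ be the disc of radius $R$ centered at the origin, $|D|$ its area, and $m$ the Lebesgue measure on $D$. Choose $a\in{\bf R}^2/\Lambda$ uniformly at random. Let $\mu_a$ be the counting measure of $(\Lambda+a)\cap D$, and put $\tau_a:=\mu_a-\rho m$. Then ${\bf E}\,\mu_a=\rho m$.

Let $\Phi$ be the inverse of Lambert's azimuthal projection. It maps the open disc of radius $2$ injectively into ${\bf S}^2$ and preserves area, and its differential at the origin is an isometry. For $t>R$, a continuous function $g$ on $[-1,1]$ and a signed measure $\tau$ on $D$, define
$$Q_g(\tau):=\iint g\bigl(\Phi(w/t)\cdot\Phi(w'/t)\bigr)\,d\tau(w)\,d\tau(w').$$

\noindent({\bf 2}) Let $f=\sum c_kP_k$ be admissible for $t$. Since $f\ge0$,
$$Q_f(\mu_a)\ge f(1)\,\mu_a(D),\qquad Q_f(m)\le4\pi t^2c_0\,|D|.$$
Therefore
$${\bf E}\,Q_f(\tau_a)={\bf E}\,Q_f(\mu_a)-\rho^2Q_f(m)\ge\rho\,|D|\,\bigl(f(1)-4\pi\rho\,t^2c_0\bigr).$$

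On the other hand, $c_k=(2k+1)\langle fP_k\rangle\le(2k+1)c_0$ for all $k$, and $c_k\le0$ for $k>t$. By $(3.2)$,
$$Q_f(\tau_a)\le c_0\sum_{k=0}^t(2k+1)\,Q_{P_k}(\tau_a)=c_0\,(t+1)^2\,Q_{K_t}(\tau_a).$$
Combining the two estimates and taking the supremum over $f$, we obtain
$$L(t)\le4\pi\rho\,t^2+\frac{(t+1)^2}{\rho\,|D|}\,{\bf E}\,Q_{K_t}(\tau_a).\eqno(6.1)$$

\noindent({\bf 3}) Let $t\to\infty$ with $R$ fixed. By Lemma 3, the integrand of $Q_{K_t}$ tends uniformly on $D\times D$ to
$$B(|w-w'|)=\frac1\pi\int_{|\xi|\le1}e^{-i\xi\cdot(w-w')}\,d\xi.$$
The total variation of $\tau_a$ is bounded independently of $a$ and $t$. Hence
$${\bf E}\,Q_{K_t}(\tau_a)\longrightarrow A(R):=\frac1\pi\int_{|\xi|\le1}{\bf E}\,|\widehat{\tau_a}(\xi)|^2\,d\xi,$$
where $\widehat\tau(\xi)=\int e^{-i\xi\cdot w}d\tau(w)$.

As a function of $a$, $\widehat{\mu_a}(\xi)$ has the Fourier coefficients $\rho\,\widehat m(\xi+\gamma)$, $\gamma\in\Lambda^*$. Passing to $\tau_a$ removes the coefficient with $\gamma=0$. By Parseval's identity,
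$${\bf E}\,|\widehat{\tau_a}(\xi)|^2=\rho^2\sum_{\gamma\in\Lambda^*\setminus\{0\}}|\widehat m(\xi+\gamma)|^2.$$
The unit discs centered at the points $\gamma\ne0$ lie in the region $|\xi|\ge\eta$. Their centers are more than $1$ apart, so they cover each point at most nine times. If $m_1$ denotes the Lebesgue measure on the unit disc, then
$$A(R)\le\frac{9\rho^2}\pi\int_{|\xi|\ge\eta}|\widehat m|^2\,d\xi=\frac{9\rho^2R^2}\pi\int_{|\xi|\ge\eta R}|\widehat{m_1}|^2\,d\xi.$$
Since $\widehat{m_1}\in L^2({\bf R}^2)$, we see that $A(R)/|D|\to0$ as $R\to\infty$. Now $(6.1)$ gives
$$\limsup_{t\to\infty}\frac{L(t)}{t^2}\le4\pi\rho=\frac{\sqrt3}{2\pi}\,(1+\eta)^2,$$
and $\eta>0$ was arbitrary.
\end{proof}

The Main Theorem and Theorem 2 together answer the question of Section 1.

\begin{cor}
Delsarte's bound for designs on ${\bf S}^2$ is not asymptotically sharp:
$$\liminf_{t\to\infty}\frac{N(t)}{L(t)}\ge\frac{0.56\,\pi}{\sqrt3}>1.015.$$
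\end{cor}

\section{Concluding remarks}

We have not determined the asymptotics of $N(t)$. With the upper bound of \cite{XX}, the present state of the problem is
$$0.28\le\liminf_{t\to\infty}\frac{N(t)}{t^2}\le\limsup_{t\to\infty}\frac{N(t)}{t^2}\le0.7351\ldots,$$
while the numerical data of \cite{HS} suggest the value $1/2$.

The topology of the sphere is essential in the proof. In the scale of Section 5, the critical hexagonal lattice has minimal distance $2\pi/\sqrt3=3.62\ldots$ and next distance $2\pi$. Its density corresponds to $N/\nu^2=2\sqrt3/\pi=1.102\ldots$ It satisfies $(5.3)$, and it escapes the contradiction only because each of its points has six neighbors.

The argument in its present form cannot go much further. The minimum of $B$ is $-0.1322\ldots$, so the gap given by Lemma 1 closes at about $N=0.283\,t^2$. A larger constant would require restrictions on triples or larger groups of points.

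Finally, the bound $L(t)$ holds also for cubature formulas with arbitrary positive weights, whereas our proof uses the equality of the weights. We do not know whether the constant $\sqrt3/(2\pi)$ can be exceeded for weighted formulas.

\end{document}
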